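\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\fc}{\mathfrak{c}}
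\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Eyring--Kramers law for reflected McKean--Vlasov equations\\ with equilibria and exits on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a self-stabilizing diffusion with small noise $\sqrt\eps$, reflected in an arbitrary closed convex set, and its exit-time from a relatively open subset. The equilibrium and the exit points may lie on the reflecting boundary, the potentials need not be convex, and the subset need be neither smooth nor invariant. We prove that the exit-time is asymptotically exponential whenever the equilibrium is non-degenerate and is the unique lowest point of its energy well.

For non-degenerate exits, corners included, we compute the time-scale up to a factor $1+o(1)$. The reflection changes the power of $\eps$ and contributes an explicit function of the contact angles. Combined with the interaction, it can also produce a factor $\exp(-\gamma/\sqrt\eps)$.
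\end{abstract}

\noindent\textbf{Keywords:} reflected McKean--Vlasov equations, exit-times, Eyring--Kramers formula, capacities

\noindent\textbf{MSC 2020 subject classifications:} Primary 60H10; secondary 60F10, 60J60

\section{Introduction}

Let $\cD\subset\bR^d$ be closed and convex with non-empty interior. We call $\partial\cD$ the \emph{wall}. This paper is about the reflected McKean--Vlasov equation
\begin{equation}\label{eq:X}
X_t=x_0-\int_0^t(\nabla V+\nabla F*\mu_s)(X_s)\,ds+\sqrt\eps\,W_t-k_t\in\cD,\qquad \mu_t=\cL(X_t).
\end{equation}
Here $W$ is a Brownian motion, and $k$ is a continuous process of bounded variation that moves only when $X$ is on the wall, in an outward normal direction. Reflection in convex sets goes back to Tanaka \cite{Tan} and its mean-field version to Sznitman \cite{Szn}. Adams, dos Reis, Ravaille, Salkeld and Tugaut \cite{ADRST} proved well-posedness for superlinear drifts in unbounded domains. We are interested in the behaviour, as $\eps\to0$, of
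\[
\tau=\inf\{t\ge0:X_t\notin\fD\},\qquad \fD\subset\cD\ \text{relatively open}.
\]

\subsubsection*{Exit-times}

For small $\eps$ the law $\mu_t$ settles near a local minimiser $a$ of $V$ on $\cD$, and $X$ feels the effective potential $U=V-V(a)+F(\cdot-a)$. Kramers' law states that $\frac\eps2\log\tau$ converges in probability to the height $\Delta$ that must be climbed in $U$ to leave $\fD$.

Without reflection, this was proved for convex potentials by Herrmann, Imkeller and Peithmann \cite{HIP}, and again by coupling in \cite{Tug}. Aleksian and Tugaut \cite{AT} removed convexity, for invariant domains whose closure is attracted to $a$. Aleksian and Villeneuve \cite{AV} treated more general coefficients; see also \cite{JT} for collision-times. With reflection, the reference result is \cite[Theorem 5.11]{ADRST}. It requires convex potentials, an equilibrium in the interior of $\cD$, and an invariant set $\fD$ that avoids the wall. In that situation the wall plays no role.

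All of these results are logarithmic. The exponential limit law, the prefactor, and exit domains that meet the wall are listed as open problems in \cite{AT}. For linear diffusions without reflection, the first two are well understood \cite{Day,BEGK,Nec}.

\subsubsection*{Motivation and contributions}

Our aim is a sharp result that remains valid when the wall does play a role. There are three parts.

(i) Theorem \ref{thm:main} shows that $\tau/T_\eps$ converges in law to a standard exponential variable, where $1/T_\eps$ is a capacity and $\frac\eps2\log T_\eps\to\Delta$. The convex set $\cD$ is arbitrary, $a$ may be on the wall, and $\fD$ needs no regularity or invariance. The well may contain saddles and other local minima, provided that they lie above $a$. For convex potentials we also prove $\bE\tau\sim T_\eps$.

(ii) Theorem \ref{thm:EK} evaluates $T_\eps$. When there is a single optimal exit point $z$, it reads
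\[
T_\eps\sim C\,\eps^{1+(j-n)/2}\exp\Big(\frac{2\Delta}{\eps}-\frac{2\ip{\nabla F(z-a)}{\xi_0}}{\sqrt\eps}\Big),
\]
with an explicit constant $C$. Here $j$ is the number of directions in which $V$ presses $a$ against the wall, and $n$ is the codimension of the face of the exit set that contains $z$. The vector $\xi_0$ solves a fixed point equation in $\bR^d$. It is non-zero exactly when some constraint is active at $a$ with zero Lagrange multiplier. The term in $1/\sqrt\eps$ needs both the reflection and the interaction.

(iii) When $z$ lies at the junction of the wall and the exit set, $C$ involves the capacity of a wedge. Proposition \ref{prop:wedge} gives it in closed form for all contact angles.

The main tool is Proposition \ref{prop:stab}. In any landscape, a time-dependent change of the drift of size $\eps^{d+3}$ alters exit probabilities only by a factor $1+o(1)$, even over exponentially long times. On the logarithmic scale, stability under such perturbations appears in \cite{FK,AV}. The strategy of controlling the law and then freezing it comes from \cite{Tug,AT}, and the use of capacities from \cite{BEGK}.

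Some cases remain outside our results. We need gradient drifts, additive noise, and the Hessian conditions of \cite{AT} at $a$, even when $a$ is pressed against the wall. Convergence of the mean is proved only for convex potentials. Exits through saddles are covered by (i) but not by (ii).

\medskip
Section \ref{sec:prelim} contains the assumptions and the definition of $T_\eps$. Section \ref{sec:exit} proves (i) and Section \ref{sec:EK} proves (ii). The wedge is treated in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $B_r$ for the open ball of radius $r$ about $0$, and $\bW_2$ for the Wasserstein distance. The constants $c,C>0$ do not depend on $\eps$, and $\eps$ is always small enough. A quantity is \emph{negligible} if it is $O(e^{-c/\eps})$. A set is \emph{polar} if its $H^1(\bR^d)$-capacity is zero, and q.e.\ means outside a polar set.

A \emph{reflected process with drift $b$} is a $\cD$-valued solution of $dY=b\,dt+\sqrt\eps\,dW-dk$, with $k$ as in \eqref{eq:X}. By convexity, $\ip{Y-Y'}{dk}\ge0$ for every continuous $\cD$-valued $Y'$. So the reflection terms can be dropped from upper bounds whenever It\^o's formula is applied to an increasing function of $|Y-Y'|$. We do this without comment.

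\subsubsection*{Potentials and domain}

\begin{assumption}\label{ass:pot}
\begin{enumerate}
\item[(a)] $V,F\in C^2(\bR^d)$, $F$ is even, $F(0)=0$, and $\nabla V$, $\nabla^2F$ have polynomial growth. For some $\theta_1>\theta_2\ge0$, we have $\nabla^2V\ge\theta_1$ outside a compact set and $\nabla^2F\ge-\theta_2$ everywhere.
\item[(b)] The point $a\in\cD$ satisfies $\ip{\nabla V(a)}{x-a}\ge0$ for all $x\in\cD$. With $\sA=\nabla^2V(a)$ and $\sB=\nabla^2F(0)$, there is $\lambda>0$ such that $\sA\ge\lambda$ and $\sA+\sB\ge\lambda$.
\end{enumerate}
\end{assumption}

Under (a), equation \eqref{eq:X} has a unique strong solution, with moments of all orders \cite[Theorem 3.5]{ADRST}. From now on $a=0$ and $V(0)=0$, so that $U=V+F$. The function $U$ is coercive and has a strict local minimum on $\cD$ at $0$.

For $l>0$, let $\Omega_l$ be the connected component of $\{x\in\cD:U(x)<l\}$ that contains $0$. Define
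\[
\Delta=\sup\{l>0:\ \Omega_l\setminus\fD\text{ is polar}\},
\]
and let $\cK$ be the component of $\{x\in\cD:U(x)\le\Delta\}$ that contains $0$. Polar sets must be discounted because the process does not hit them. If $U$ is convex and $\cD\setminus\fD$ is the closure of its interior, then $\Delta=\min_{\cD\setminus\fD}U$.

\begin{assumption}\label{ass:dom}
The set $\fD$ is relatively open in $\cD$ and contains $0$, and $\Delta<\infty$. The solution $\psi$ of \eqref{eq:X} with $\eps=0$ stays in $\fD$ and tends to $0$. Finally, $U>0$ on $\cK\setminus\{0\}$.
\end{assumption}

The last condition is automatic for convex potentials. It cannot simply be dropped: already for $F=0$, a deeper well inside $\Omega_\Delta$ increases the exponent.

The continua $\overline{\Omega_l}$ decrease to $\cK$ as $l\downarrow\Delta$. We can therefore fix $H>\Delta$, as close to $\Delta$ as we wish, such that $\Omega:=\Omega_H$ satisfies
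\begin{equation}\label{eq:pos}
U>0\quad\text{on }\overline\Omega\setminus\{0\}.
\end{equation}

\subsubsection*{The local equilibrium}

Fix $\rho>0$ with $\cD\cap\overline{B_{2\rho}}\subset\fD\cap\Omega_{\Delta/2}$. If $\rho$ is small, cutting off the Taylor remainders at $0$ gives $\tilde V,\tilde F\in C^2(\bR^d)$ with three properties: $\tilde F$ is even, they agree with $V,F$ on $B_{2\rho}$, and their Hessians are everywhere within $\lambda/4$ of $\sA,\sB$.

Let $(Y,\bar Y)$ be square integrable, let $(Y',\bar Y')$ be an independent copy, and put $\zeta=Y-\bar Y$. Since $\nabla\tilde F$ is odd, symmetrisation gives
\begin{multline}\label{eq:contr}
\bE\ip{\zeta}{\nabla\tilde V(Y)-\nabla\tilde V(\bar Y)+\nabla\tilde F(Y-Y')-\nabla\tilde F(\bar Y-\bar Y')}\\
\ge\ip{\sA\,\bE\zeta}{\bE\zeta}+\bE\ip{(\sA+\sB)(\zeta-\bE\zeta)}{\zeta-\bE\zeta}-\tfrac\lambda2\bE|\zeta|^2\ge\tfrac\lambda2\bE|\zeta|^2 .
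\end{multline}
Hence equation \eqref{eq:X} with potentials $\tilde V,\tilde F$ is a strict contraction in $\bW_2$. Let $\nu=\nu_\eps$ be its unique invariant law with finite second moment. It is invariant for the reflected process with drift $-\nabla\tilde U_\eps$, where $\tilde U_\eps=\tilde V+\tilde F*\nu$ and $\nabla^2\tilde U_\eps\ge\lambda/2$. So its density on $\cD$ is proportional to $e^{-2\tilde U_\eps/\eps}$.

Stationarity, \eqref{eq:contr} with $\bar Y=0$, and $\ip{\nabla V(0)}{x}\ge0$ give $\int|x|^2d\nu\le d\eps/\lambda$. Gaussian concentration for uniformly log-concave measures then yields
\begin{equation}\label{eq:conc}
\int e^{c|x|^2/\eps}\,\nu(dx)\le C .
\end{equation}
Define
\[
U_\eps=V+F*\nu,\qquad Z_\eps=\int_\Omega e^{-2U_\eps/\eps}dx,\qquad m(dx)=Z_\eps^{-1}e^{-2U_\eps/\eps}\one_\cD\,dx .
\]
Let $m_\Omega$ be the restriction of $m$ to $\Omega$, which is a probability measure. By \eqref{eq:conc}, $U_\eps\to U$ in $C^2_{\rm loc}$, $U_\eps-U=O(\sqrt\eps)$ on bounded sets, and $U_\eps-\tilde U_\eps$ is negligible on $B_\rho$. Together with \eqref{eq:pos}, this shows that $\log Z_\eps=O(\eps^{-1/2})$ and that
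\begin{equation}\label{eq:negl}
m(\Omega\setminus B_\rho)\quad\text{and}\quad\|m_\Omega-\nu\|_{TV}\quad\text{are negligible.}
\end{equation}

\subsubsection*{The time-scale}

We write $\|\cdot\|_p$ for the norm of $L^p(m)$, and $\cE(u)=\frac\eps2\int|\nabla u|^2dm$. For $G\subset\Omega$ relatively open in $\cD$, let $\cH_G$ be the space of $u\in H^1(\cD)$ that vanish q.e.\ outside $G$. Equivalently, $\cH_G$ is the closure of the Lipschitz functions with compact support in $G$.

We use the following standard fact. The reflected process with drift $-\nabla U_\eps$, killed on leaving $G$, has the symmetric sub-Markov semigroup $P_t=e^{tL}$ on $L^2(G,m)$ associated with the Dirichlet form $(\cE,\cH_G)$. This follows from the Skorokhod decomposition in Lipschitz domains \cite{BH,Chen}, pathwise uniqueness \cite{Tan}, and \cite[Section 4.4]{FOT}.

The time-scale $T_\eps$ is defined by
\begin{equation}\label{eq:T}
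\frac1{T_\eps}=\min\big\{\cE(u):\ u\in\cH_{\fD\cap\Omega},\ u=1\text{ on }\cD\cap B_\rho\big\}.
\end{equation}
By truncation, the minimiser takes values in $[0,1]$. Theorem \ref{thm:main} will show that the choices of $H,\rho,\tilde V,\tilde F$ affect $T_\eps$ only by a factor $1+o(1)$.

\section{Exit-time}\label{sec:exit}

Assumptions \ref{ass:pot} and \ref{ass:dom} are in force. We put $w(t)=\bW_2(\mu_t,\nu)$, which is continuous in $t$.

\subsection{Control of the law}

\begin{lemma}\label{lem:law}
All moments of $\mu_t$ are bounded uniformly in $t$ and $\eps$. On bounded sets, $|\nabla F*\mu_t-\nabla F*\nu|\le Cw(t)$. For $s\le t$,
\begin{equation}\label{eq:w}
w(t)^2\le e^{-c(t-s)}w(s)^2+C\sup_{s\le u\le t}\bP[X_u\notin B_\rho]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in(\theta_2,\theta_1)$. Then $\ip{\nabla V(x)-\nabla V(y)}{x-y}\ge\theta|x-y|^2-C$. Let $X'$ be an independent copy of $X$. Symmetrisation gives $\frac d{dt}\bE|X_t|^2\le-c\,\bE|X_t|^2+C$. Moreover,
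\[
d|X-X'|^2\le\big(-2(\theta-\theta_2)|X-X'|^2+C\big)dt+2\sqrt\eps\ip{X-X'}{dW-dW'},
\]
so all moments of $X_t-X_t'$ are bounded. The two bounds give the first claim, as in \cite{HIP,ADRST}. The second claim follows by Cauchy--Schwarz and the growth of $\nabla^2F$.

The drift of $X$ equals $-(\nabla\tilde V+\nabla\tilde F*\mu_t)(X_t)+R_t$, where
\[
R_t=\bE\big[\nabla(\tilde V-V)(X_t)+\nabla(\tilde F-F)(X_t-X'_t)\,\big|\,X_t\big].
\]
The integrand vanishes when $X_t,X_t'\in B_\rho$, so
\begin{equation}\label{eq:R}
\bE|R_t|^2\le C\,\bP[X_t\notin B_\rho]^{1/2}.
\end{equation}
Let $\bar X$ be the stationary solution for $\tilde V,\tilde F$, driven by $W$ and coupled optimally with $X$ at time $s$. By \eqref{eq:contr}, $\frac d{dt}\bE|X_t-\bar X_t|^2\le-\frac\lambda2\bE|X_t-\bar X_t|^2+C\,\bE|R_t|^2$. This gives \eqref{eq:w}.
\end{proof}

To pass to total variation we use a coupling by change of measure, in the manner of \cite{ATW}.

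\begin{lemma}\label{lem:TV}
Let $b_t$ be locally Lipschitz in $x$, uniformly in $t\in[0,1]$, with $b_t(0)$ bounded and $\ip{b_t(x)-b_t(y)}{x-y}\le0$. Let $Y$ and $\bar Y$ be reflected processes with drifts $b_t(Y_t)+\hat R_t$ and $b_t(\bar Y_t)$, where $\hat R$ is adapted. Then
\[
\|\cL(Y_1)-\cL(\bar Y_1)\|_{TV}^2\le\frac C\eps\Big(\bW_2\big(\cL(Y_0),\cL(\bar Y_0)\big)^2+\int_0^1\bE|\hat R_t|^2dt\Big).
\]
In particular, if $w$ is negligible on $[t-1,t]$, then so is $\|\mu_t-m_\Omega\|_{TV}$.
\end{lemma}

\begin{proof}
Let $Y'_0\sim\cL(\bar Y_0)$ be optimally coupled with $Y_0$. Let $Y'$ be driven by the same noise as $Y$, with drift $b_t(Y'_t)+\gamma_t$, where $\gamma_t=\hat R_t+(Y_t-Y'_t)/(1-t)$. Then $|Y_t-Y'_t|\le(1-t)|Y_0-Y'_0|$. Hence $Y'_1=Y_1$ and $|\gamma_t|\le|\hat R_t|+|Y_0-Y_0'|$. By Girsanov's theorem, the entropy of $\cL(Y')$ relative to $\cL(\bar Y)$ is at most $\frac1{2\eps}\bE\int_0^1|\gamma_t|^2dt$. Pinsker's inequality gives the bound.

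For the last claim, take $b=-\nabla\tilde U_\eps$, $Y=X$ and $\bar Y$ stationary. Then $|\hat R_u|\le|R_u|+Cw(u)$. Also $\bP[X_u\notin B_\rho]\le\nu(B_{\rho/2}^c)+4w(u)^2/\rho^2$. Now use \eqref{eq:R} and \eqref{eq:negl}.
\end{proof}

\subsection{The initial phase}

\begin{prop}\label{prop:init}
Let $t_1=\eps^{-2}$. Then $\bP[\tau\le t_1]$, $\sup_{[t_1-1,t_1]}w$ and $\|\mu_{t_1}-m_\Omega\|_{TV}$ are negligible.
\end{prop}

\begin{proof}
Let $\kappa\in(0,\rho)$ be a small constant, and choose $t_0$ with $|\psi_{t_0}|\le\kappa/4$.

\textbf{Step 1: the interval $[0,t_0]$.} Symmetrisation and Gr\"onwall's lemma give $\bE|X_t-\psi_t|^2\le C\eps$. So $w(t_0)\le\kappa/2$, and $|\nabla F*\mu_t-\nabla F(\cdot-\psi_t)|\le C\sqrt\eps$ on bounded sets. Until $|X-\psi|$ reaches $1$, we therefore have
\[
|X_t-\psi_t|^2\le C\eps+C\int_0^t|X_s-\psi_s|^2ds+2\sqrt\eps\int_0^t\ip{X_s-\psi_s}{dW_s}.
\]
By the exponential martingale inequality and Gr\"onwall's lemma, $\sup_{[0,t_0]}|X-\psi|$ exceeds any fixed level with negligible probability. Outside an event of negligible probability, then, $\tau>t_0$ and $X_{t_0}\in B_{\rho/2}$.

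\textbf{Step 2: the interval $[t_0,t_1]$.} Let $t'\le t_1$ be maximal such that $w\le\kappa$ on $[t_0,t']$. On $\cD\cap B_\rho$ we have $\ip{x}{\nabla U(x)}\ge\frac\lambda2|x|^2$. So, while $t\le t'$ and $X_t\in B_\rho$, the drift of $\Theta_t=e^{\lambda|X_t|^2/4\eps}$ is at most
\[
\frac{\lambda\Theta_t}{4\eps}\Big(-\frac\lambda2|X_t|^2+C(\kappa+\sqrt\eps)\Big),
\]
with $C$ independent of $\kappa$. For small $\kappa$ this is negative when $|X_t|\ge\rho/2$. Otherwise it is at most $C\eps^{-1}e^{\lambda\rho^2/16\eps}$. By optional stopping, the probability of leaving $B_\rho$ before $t'$, starting from $B_{\rho/2}$, is at most $C\eps^{-3}e^{-3\lambda\rho^2/16\eps}$.

Now \eqref{eq:w} gives $w(t')<\kappa$, so $t'=t_1$. It also shows that $w$ is negligible on $[t_1-1,t_1]$. Lemma \ref{lem:TV} gives the last claim.
\end{proof}

\subsection{The comparison result}

In this subsection $G\subset\Omega$ is any relatively open set, and $r=1+\eps$. The only property of the potential that we use is that $U_\eps$ is bounded in $C^2_{\rm loc}$. The first estimate adapts the truncation argument of Boccardo and Gallou\"et \cite{BG}. The short-time bound in its proof is Stein's argument, as in \cite{CD}.

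\begin{lemma}\label{lem:grad}
For $v$ in the domain of $L$, for bounded $f$, and for $t>0$,
\begin{gather}
\|\nabla v\|_r\le C\eps^{-d}\|Lv\|_1,\label{eq:flux}\\
\int_0^t\|\nabla P_sf\|_r\,ds\le C\eps^{-d-1}\log(e+t)\,\|f\|_r .\label{eq:smooth}
\end{gather}
\end{lemma}

\begin{proof}
Cover $G$ by at most $C\eps^{-d}$ convex sets $Q=\cD\cap B(x,\eps)$ with $x\in G$. By convexity of $\cD$, each has volume at least $c\eps^d$. On $Q$ the density of $m$ is comparable to $m(Q)/|Q|$, and $m(Q)\ge e^{-C/\eps}$. Write $[\,\cdot\,]$ for the Lebesgue average over $Q$.

Put $p=1+1/d$, and define $r_0\in(1,2)$ by $r_0/(2-r_0)=\sqrt p$. Let
\[
\ell=\big[\,|v-[v]|^p\big]^{1/p},\qquad N=\big[\,|\nabla v|^{r_0}\big]^{1/r_0}.
\]
The Sobolev--Poincar\'e inequality on convex sets \cite[Lemmas 7.12 and 7.16]{GT} gives $\ell\le C\eps N$. If $\ell=0$ then $N=0$. Otherwise, define $\phi$ by $\phi(0)=0$ and $\phi'(y)=(1+|y-[v]|/\ell)^{-\sqrt p}$. Then $|\phi|\le C\ell$ and $\phi(v)\in\cH_G$, so
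\[
\frac\eps2\int\phi'(v)|\nabla v|^2dm=-\int\phi(v)\,Lv\,dm\le C\ell\,\|Lv\|_1 .
\]
Since $[\phi'(v)^{-\sqrt p}]\le2^p$, H\"older's inequality gives
\[
N^2\le C\big[\phi'(v)|\nabla v|^2\big]\le\frac{C\ell\,\|Lv\|_1}{\eps\,m(Q)}\le\frac{CN\|Lv\|_1}{m(Q)} .
\]
For $r\le r_0$ it follows that
\[
\int_Q|\nabla v|^rdm\le C\,m(Q)^{-\eps}\|Lv\|_1^r\le C\|Lv\|_1^r.
\]
Summing over $Q$ proves \eqref{eq:flux}.

By Stein's interpolation theorem \cite[Theorem 1.4.2]{Dav}, a symmetric sub-Markov semigroup is holomorphic and contractive on $L^r$ in the sector $|\arg s|<\pi(1-1/r)$. Cauchy's formula gives $\|LP_sf\|_r\le C(\eps s)^{-1}\|f\|_r$. Since $m(G)\le1$, \eqref{eq:flux} then gives $\|\nabla P_sf\|_r\le C\eps^{-d-1}s^{-1}\|f\|_r$. We use this for $s\ge1$.

For $s\le1$ we may assume $f\ge0$. Put $v=P_sf$. Testing $Lv$ against $(v+\iota)^{\eps}-\iota^{\eps}$ and letting $\iota\downarrow0$ gives
\[
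\frac{\eps^2}2\int_{\{v>0\}}v^{r-2}|\nabla v|^2dm\le\|v\|_r^{r-1}\|Lv\|_r .
\]
By H\"older's inequality, $\|\nabla v\|_r^2\le2\eps^{-2}\|v\|_r\|Lv\|_r\le C\eps^{-3}s^{-1}\|f\|_r^2$. Integrating the two bounds in $s$ proves \eqref{eq:smooth}.
\end{proof}

For a bounded measurable field $\beta(s,x)$, let $Y^\beta$ be the reflected process with drift $-\nabla U_\eps+\beta$ and initial law $m_\Omega$. Let $\tau^\beta_G$ be its exit-time from $G$.

\begin{prop}\label{prop:stab}
There is $c_0>0$ with the following property. Suppose that $|\beta|\le\delta$ on $[0,t]\times G$ and that $\delta\log(e+t)\le c_0\eps^{d+1}$. Then for all $s\le t$ and all bounded $f$,
\begin{gather}
\big|\bE[f(Y^\beta_s);\,s<\tau_G^\beta]\big|\le2\|f\|_r,\label{eq:stab1}\\
\big|\bP[\tau_G^\beta\le s]-\bP[\tau^0_G\le s]\big|\le C\delta\eps^{-d}\,\bP[\tau^0_G\le s].\label{eq:stab2}
\end{gather}
\end{prop}

\begin{proof}
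Write $p^\beta_s(f)=\bE[f(Y^\beta_s);s<\tau_G^\beta]$. Let $N$ be the smallest constant such that $|p^\beta_s(f)|\le N\|f\|_r$ for all $s\le t$ and all $f$. By symmetry $p^0_s\le m_\Omega$. The Girsanov density of $Y^\beta$ with respect to $Y^0$ has moments of all orders, so H\"older's inequality gives $N<\infty$.

We first establish Duhamel's formula. The process $M_u=P_{s-u}f(Y^0_u)\one_{\{u<\tau^0_G\}}$ is a bounded martingale in the filtration of $(Y_0^0,W)$. It is therefore a stochastic integral against $W$, and it vanishes from time $\tau^0_G$ on. In the interior of $G$, away from the wall, $P_{s-u}f$ is a classical solution of the backward equation. So It\^o's formula identifies the integrand there as $\sqrt\eps\,\nabla P_{s-u}f(Y^0_u)$. This determines the integrand almost everywhere, because $Y^0$ spends no time on the wall. Girsanov's theorem now gives
\begin{equation}\label{eq:duh}
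p^\beta_s(f)-p^0_s(f)=\int_0^sp^\beta_u\big(\ip{\beta(u,\cdot)}{\nabla P_{s-u}f}\big)\,du .
\end{equation}
By \eqref{eq:smooth}, $N\le1+Cc_0N$. Hence $N\le2$ if $c_0$ is small, which is \eqref{eq:stab1}.

Next take $f=\one_G$. The function $P_u\one_G$ is non-increasing in $u$, so $LP_u\one_G\le0$ and
\[
\int_0^s\|LP_u\one_G\|_1\,du=m(G)-p^0_s(1)\le\bP[\tau^0_G\le s].
\]
Inserting this and \eqref{eq:flux} in \eqref{eq:duh} proves \eqref{eq:stab2}.
\end{proof}

\subsection{The exit-time result}

We begin with the frozen process. No spectral gap is needed, which is why secondary wells cause no difficulty.

\begin{lemma}\label{lem:frozen}
Let $G=\fD\cap\Omega$. Then $\frac\eps2\log T_\eps\to\Delta$, and $\bP[\tau^0_G>sT_\eps]\to e^{-s}$ for every $s>0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the exponent.} Let $\Delta/2<l'<l<\Delta$. Let $\vartheta$ be a smooth function equal to $1$ on $(-\infty,l']$ and to $0$ near $[l,\infty)$. Then $\vartheta(U)\one_{\Omega_l}$ is admissible in \eqref{eq:T}, so $\liminf\frac\eps2\log T_\eps\ge l'$.

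Now let $\Delta<l<H$. We claim that $\int_{\Omega_l}|\nabla u|^2dx$ is bounded below over admissible $u$. If not, apply Poincar\'e's inequality on the sets $\cD\cap B(x,\iota)\subset\Omega_l$. Since $\Omega_l$ is connected, we get admissible functions that converge to $1$ in $H^1$ of each such set. A subsequence converges to $1$ q.e.\ on $\Omega_l$. This is impossible, as $\Omega_l\setminus\fD$ is not polar. Hence $\limsup\frac\eps2\log T_\eps\le l$.

\textbf{Step 2: the limit law.} Let $D=\cD\cap B_{2\rho}$. For $v\in\cH_G$, let $\bar v$ be its $m$-average on $D$. The set $D$ is convex and $\nabla^2U_\eps\ge\lambda/4$ on it, so $\int_D(v-\bar v)^2dm\le C\cE(v)$ by the Brascamp--Lieb inequality \cite{BL}. Take $\chi\in C_c^\infty(B_{2\rho};[0,1])$ equal to $1$ on $B_\rho$. The function $v-\chi(v-\bar v)$ belongs to $\cH_G$ and equals $\bar v$ on $\cD\cap B_\rho$. Therefore
\begin{equation}\label{eq:local}
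\bar v^2/T_\eps\le\cE\big(v-\chi(v-\bar v)\big)\le(1+C\sqrt\eps)\,\cE(v).
\end{equation}
Let $\mathfrak s_f$ be the spectral measure of $-T_\eps L$ for the vector $f$, and let $u$ be the minimiser in \eqref{eq:T}. Then
\[
\int x\,\mathfrak s_u(dx)=1,\qquad
\int x^{-1}\,\mathfrak s_{\one_D}(dx)=\frac1{T_\eps}\sup_{v}\frac{m(D)^2\bar v^2}{\cE(v)}\le1+C\sqrt\eps .
\]
By \eqref{eq:negl}, the vectors $u$, $\one_D$ and $\one_G$ have norms tending to $1$ and mutual distances tending to $0$ in $L^2(m)$. So their spectral measures have the same limit points on $[0,\infty]$. Any such limit is a probability measure with $\int(x+x^{-1})\le2$, hence equals $\delta_1$. Thus $\bP[\tau^0_G>sT_\eps]=\int e^{-sx}\mathfrak s_{\one_G}(dx)\to e^{-s}$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:pot} and \ref{ass:dom},
\[
\lim_{\eps\to0}\bP[\tau>sT_\eps]=e^{-s}\quad(s>0),\qquad\lim_{\eps\to0}\frac\eps2\log T_\eps=\Delta .
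\]
In particular, $\frac\eps2\log\tau\to\Delta$ in probability. If moreover $V$ is uniformly convex and $F$ is convex, then all moments of $\tau/T_\eps$ converge, and $\bE\tau\sim T_\eps$.
\end{theorem}

\begin{proof}
\textbf{Step 1: the frozen process stays in $\Omega$.} Fix $H_1\in(\Delta,H)$ and put $t_*=e^{2H_1/\eps}$. Let $\chi_\Omega=\vartheta(U)\one_\Omega$, where $\vartheta$ is smooth with values in $[0,1]$, equal to $1$ up to $(H_1+H)/2$ and to $0$ near $[H,\infty)$. For the semigroup killed outside $\Omega$,
\begin{equation}\label{eq:stay}
\bP[\tau^0_\Omega\le t_*]\le1-\int\chi_\Omega\,P_{t_*}\chi_\Omega\,dm\le1-\|\chi_\Omega\|_2^2+t_*\cE(\chi_\Omega),
\end{equation}
and the right-hand side is negligible.

\textbf{Step 2: the law stays close to $\nu$.} Let $t_2\le t_*$ be maximal such that $w\le\eps^{d+3}$ on $[t_1,t_2]$. By Proposition \ref{prop:init}, $t_2>t_1$. On $\Omega$, the process $X_{t_1+s}$ has drift $-\nabla U_\eps+\beta(s,\cdot)$, where $\beta(s,\cdot)=\nabla F*(\nu-\mu_{t_1+s})$. By Lemma \ref{lem:law}, $|\beta|\le C\eps^{d+3}$ on $[0,t_2-t_1]\times\Omega$. Since $\log t_*=O(1/\eps)$, Proposition \ref{prop:stab} applies.

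Regard $\beta$ as a given field. Up to its exit from $\Omega$, the path of $X_{t_1+\cdot}$ then has a law within $\|\mu_{t_1}-m_\Omega\|_{TV}$ of that of $Y^\beta$. So for $t\in[t_1,t_2]$,
\[
\bP[X_t\notin B_\rho]\le\|\mu_{t_1}-m_\Omega\|_{TV}+2\,\bP[\tau^0_\Omega\le t_*]+2\,m(\Omega\setminus B_\rho)^{1/r}.
\]
This is negligible. By \eqref{eq:w}, so is $w(t_2)$. Hence $t_2=t_*$.

\textbf{Step 3: the limit law.} Let $G=\fD\cap\Omega$. Outside an event of negligible probability, $X$ does not leave $\fD$ before $t_1$ and does not leave $\Omega$ during $[t_1,t_*]$. So \eqref{eq:stab2} gives
\[
\sup_{s\le t_*-t_1}\big|\bP[\tau>t_1+s]-\bP[\tau^0_G>s]\big|\longrightarrow0 .
\]
Since $t_1\ll T_\eps\ll t_*$, Lemma \ref{lem:frozen} proves the first part of the theorem.

\textbf{Step 4: the convex case.} Synchronous coupling gives $\bW_2(\mu_t,\mu_{t_1})\le e^{-ct_1}\bW_2(\mu_{t-t_1},\delta_{x_0})$. Hence $w(t)$ is negligible uniformly in $t\ge t_1$. By Lemma \ref{lem:TV}, so is $\|\mu_t-m_\Omega\|_{TV}$ for $t\ge t_1+1$. Write $T=T_\eps$, and let $A_s$ be the event that $X$ stays in $\fD$ during $[s+T,s+2T]$. Proposition \ref{prop:stab}, \eqref{eq:stay} and Lemma \ref{lem:frozen} give $\bP[A_s]\le e^{-1}+o(1)$, uniformly in $s\ge0$.

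Let $\bP_{s,x}$ refer to the linear equation with drift $-\nabla V-\nabla F*\mu_t$, started from $x$ at time $s$. Two of its solutions driven by the same noise approach each other at a fixed exponential rate. Together with Lemma \ref{lem:TV}, this gives
\[
\bP_{s,x}[A_s]\le\bP[A_s]+C\eps^{-1/2}e^{-cT}(1+|x|),\qquad \bE_{s,x}|X_{s+2T}|^2\le C\eps+Ce^{-cT}(1+|x|^2).
\]
So $\bE_{s,x}[1+|X_{s+2T}|^2;A_s]\le\frac12(1+|x|^2)$ for all $s$ and $x$. By the Markov property, $\bP[\tau>2iT]\le2^{-i}(1+|x_0|^2)$ for all $i\ge1$. Every power of $\tau/T$ is therefore uniformly integrable.
\end{proof}

\section{The Eyring--Kramers formula}\label{sec:EK}

We now assume in addition that $V$ and $F$ are smooth, and we evaluate $Z_\eps$ and $Z_\eps/T_\eps$ in turn. Put
\[
\xi_\eps=\eps^{-1/2}\int x\,d\nu,\qquad\sS_\eps=\eps^{-1}\int xx^\top d\nu .
\]
Both are bounded, by \eqref{eq:conc}. On bounded sets, Taylor's formula and the evenness of $F$ give
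\begin{align}
U_\eps(x)&=U(x)-\sqrt\eps\ip{\nabla F(x)}{\xi_\eps}+\tfrac\eps2\tr\big(\nabla^2F(x)\sS_\eps\big)+O(\eps^{3/2}),\label{eq:far}\\
U_\eps(x)&=V(x)+\tfrac12\ip{\sB x}{x}-\sqrt\eps\ip{\sB\xi_\eps}{x}+\tfrac\eps2\tr(\sB\sS_\eps)+O(|x|^4+\eps^2).\label{eq:near}
\end{align}

\subsection{The well}

\begin{assumption}\label{ass:well}
There is a smooth local diffeomorphism $\Psi(u,v)$, with $(u,v)\in\bR^{d-j}\times\bR^j$, $\Psi(0)=0$ and $|\det D\Psi(0)|=1$, that identifies $\cC\times\cN$ with $\cD$ near $0$. Here $\cC$ and $\cN$ are closed convex cones. Moreover, $\partial_u(V\circ\Psi)(0)=0$, and $\ip{\partial_v(V\circ\Psi)(0)}{v}>0$ for $v\in\cN\setminus\{0\}$.
\end{assumption}

This holds automatically if $\cD$ is a smooth manifold with corners near $0$. In that case $v$ collects the constraints with positive Lagrange multiplier. Define polynomials $\Psi_1,\Psi_2,V_2,V_3,J_1$ in $(u,v)$ by the expansions
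\begin{gather*}
\Psi(tu,t^2v)=t\Psi_1+t^2\Psi_2+O(t^3),\qquad V\circ\Psi(tu,t^2v)=t^2V_2+t^3V_3+O(t^4),\\
|\det D\Psi|(tu,t^2v)=1+tJ_1+O(t^2).
\end{gather*}
For $\xi\in\bR^d$, let $E_\xi$ and $\mathrm{Cov}_\xi$ refer to the probability measure on $\cC\times\cN$ with density
\[
\cZ_\xi^{-1}\exp\big(-2V_2-\ip{\sB\Psi_1}{\Psi_1}+2\ip{\sB\xi}{\Psi_1}\big).
\]
Let $\sC_\xi$ be the covariance matrix of $\Psi_1$, and put $\Theta_\xi=J_1-2V_3-2\ip{\sB(\Psi_1-\xi)}{\Psi_2}$.

\begin{prop}\label{prop:well}
The equation $\xi=E_\xi\Psi_1$ has a unique solution $\xi_0$, and $\xi_0=0$ if and only if $\cC=\bR^{d-j}$. The matrix $I-2\sC_{\xi_0}\sB$ is invertible. Put
\[
\xi_1=(I-2\sC_{\xi_0}\sB)^{-1}\big(E_{\xi_0}\Psi_2+\mathrm{Cov}_{\xi_0}(\Psi_1,\Theta_{\xi_0})\big),\qquad\sS=E_{\xi_0}[\Psi_1\Psi_1^\top],\qquad\cZ=\cZ_{\xi_0}.
\]
Then $\xi_\eps=\xi_0+\sqrt\eps\,\xi_1+o(\sqrt\eps)$, $\sS_\eps\to\sS$, and $Z_\eps\sim\eps^{(d+j)/2}\cZ\,e^{-\tr(\sB\sS)}$.
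\end{prop}

\begin{proof}
For $x=\Psi(u,v)\in\cD$ near $0$, we have
\[
V(x)+\tfrac12\ip{\sB x}{x}\ge\ip{\nabla V(0)}{x}+\tfrac\lambda4|x|^2,\qquad\ip{\nabla V(0)}{x}\ge\max\{0,\,c|v|-C|u|^2\}.
\]
So $V(x)+\frac12\ip{\sB x}{x}\ge c(|u|^2+|v|)$. In particular $\cZ_\xi<\infty$.

Substitute $x=\Psi(\sqrt\eps u,\eps v)$ in \eqref{eq:near}. On a small chart, the exact density and its limit are both dominated by $Ce^{-c(|u|^2+|v|)}$. The rest of the space contributes negligibly, and so does the difference between $U_\eps$ and $\tilde U_\eps$. Up to an error $O(\eps)$ against polynomials, the rescaled measure $\nu$ therefore has density proportional to $1+\sqrt\eps\,\Theta_{\xi_\eps}$ with respect to $E_{\xi_\eps}$. This gives
\begin{equation}\label{eq:fix}
\xi_\eps=E_{\xi_\eps}\Psi_1+\sqrt\eps\big(E_{\xi_\eps}\Psi_2+\mathrm{Cov}_{\xi_\eps}(\Psi_1,\Theta_{\xi_\eps})\big)+O(\eps).
\end{equation}
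It also gives $\sS_\eps=E_{\xi_\eps}[\Psi_1\Psi_1^\top]+o(1)$ and $Z_\eps\sim\eps^{(d+j)/2}\cZ_{\xi_\eps}e^{-\tr(\sB\sS_\eps)}$. By \eqref{eq:fix}, every limit point of $\xi_\eps$ solves $\xi=E_\xi\Psi_1$.

Next, apply the Brascamp--Lieb inequality to the measure with density proportional to
\[
\exp\Big(-\tfrac2\eps\big(V(x)+\tfrac12\ip{\sB x}{x}-\sqrt\eps\ip{\sB\xi}{x}\big)\Big)\quad\text{on the convex set }\cD\cap B_\iota .
\]
Letting $\eps\to0$ and then $\iota\to0$ gives $0\le2\sC_\xi\le(\sA+\sB)^{-1}$ for every $\xi$.

Let $\mathsf M$ be any symmetric matrix with $0\le\mathsf M\le(\sA+\sB)^{-1}$, and suppose $\zeta=\mathsf M\sB\zeta$. Since $\mathsf M(\sA+\sB)\mathsf M\le\mathsf M$, we get $\ip{(\sA+\sB)\zeta}{\zeta}\le\ip{\sB\zeta}{\zeta}$, so $\zeta=0$. Thus $I-\mathsf M\sB$ is invertible.

The derivative of $\xi\mapsto E_\xi\Psi_1$ is $2\sC_\xi\sB$. Taking for $\mathsf M$ the average of $2\sC_\xi$ along a segment proves that $\xi_0$ is unique. Hence $\xi_\eps\to\xi_0$, and linearising \eqref{eq:fix} gives the expansion.

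If $\cC=\bR^{d-j}$, then $\xi_0=0$ by symmetry. Otherwise $E_{\xi_0}u$ lies in the interior of $\cC$, so it is non-zero. As $\Psi_1$ is an injective linear function of $u$, we get $\xi_0\ne0$.
\end{proof}

\subsection{The gates}

We call the points of $\cK\setminus\fD$ \emph{gates}.

\begin{assumption}\label{ass:gate}
There are finitely many gates. Each gate $z$ lies in $\overline{\Omega_\Delta}$ and satisfies $U(z)=\Delta$. It has a smooth chart $\Phi(s,y)$, with $(s,y)\in\bR^{d-n}\times\bR^n$, $\Phi(0)=z$ and $D\Phi(0)$ orthogonal, such that:
\begin{enumerate}
\item[(a)] near $z$, $\Phi$ identifies $\bR^{d-n}\times K$ with $\cD$ and $\bR^{d-n}\times\Gamma$ with $\cD\setminus\fD$, where $K$ is a closed convex cone and $\Gamma\subset K$ is a closed cone that is not polar in $\bR^n$;
\item[(b)] $\partial_s(U\circ\Phi)(0)=0$, and $\sH=\partial_s^2(U\circ\Phi)(0)$ is positive definite;
\item[(c)] $g=\partial_y(U\circ\Phi)(0)$ satisfies $\ip gy>0$ on $\Gamma\setminus\{0\}$, and $\ip gy<0$ for some $y\in K$.
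\end{enumerate}
\end{assumption}

The data $n,K,\Gamma,\sH,g$ depend on $z$. If $n=d$, we set $\det\sH=1$. A smooth piece of the boundary of $\fD$ has $n=1$, and its junction with a smooth wall has $n=2$. Corners of $\cD$ or of $\fD$, and absorbing patches on the wall, are also allowed. Define
\[
\fc=\min\Big\{\int_K|\nabla h|^2e^{-2\ip gy}dy:\ h\in H^1\big(K,e^{-2\ip gy}dy\big),\ h=1\text{ q.e.\ on }\Gamma\Big\}.
\]
The function $h_1=(1-\mathrm{dist}(\cdot,\Gamma))_+$ is admissible, so $\fc<\infty$. Take $e\in K$ with $\ip ge=-1$. In the weighted $L^2$ norm, translation by $te$ has norm at most $e^{-t}$. Hence
\begin{equation}\label{eq:hardy}
\|h\|\le|e|\,\|\nabla h\| .
\end{equation}
So the minimum is attained, by a function $h_0$ with values in $[0,1]$, and $\fc>0$ because $\Gamma$ is not polar.

For $n=1$, the minimiser is $h_0=e^{2gy}$ on $\{gy\le0\}$, so $\fc=2|g|=2|\nabla U(z)|$. The junction is covered by the next result, which is proved in the appendix.

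\begin{prop}\label{prop:wedge}
Let $n=2$, and let $K\setminus\Gamma$ be a sector bounded by a side of $K$ and by a ray of $\Gamma$. The line $\{\ip gy=0\}$ divides this sector into an angle $p$ next to the wall and an angle $q$ next to $\Gamma$. Then
\begin{equation}\label{eq:wedge}
\fc=\fc(p,q):=\exp\int_0^\infty\tanh\Big(\frac{\pi t}2\Big)\frac{\sinh((p-q)t)}{\sinh((p+q)t)}\,\frac{dt}t .
\end{equation}
\end{prop}

For example, $\fc(p,p)=1$, and $\fc(p,q)=\tan p$ when $p+q=\pi/2$.

\subsection{The formula}

\begin{theorem}\label{thm:EK}
Let $V$ and $F$ be smooth, and let Assumptions \ref{ass:pot}, \ref{ass:dom}, \ref{ass:well} and \ref{ass:gate} hold. Then the time-scale in Theorem \ref{thm:main} satisfies
\[
\frac1{T_\eps}\sim\sum_{z}\mathcal R_z\,\eps^{\frac{n-j}2-1}\exp\Big(-\frac{2\Delta}\eps+\frac{2\ip{\nabla F(z)}{\xi_0}}{\sqrt\eps}\Big).
\]
The sum is over the gates and, with $b=\partial_s\Phi(0)^\top\nabla^2F(z)\,\xi_0$,
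\[
\mathcal R_z=\frac{\fc\,\pi^{(d-n)/2}}{2\cZ\sqrt{\det\sH}}\exp\Big(2\ip{\nabla F(z)}{\xi_1}+\ip{\sH^{-1}b}{b}+\tr\big((\sB-\nabla^2F(z))\sS\big)\Big).
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: rescaling.} Near a gate $z$, put $x=\Phi(\sqrt\eps\sigma,\eps\eta)$ and
\[
\Lambda_z=\eps^{\frac{d+n}2-1}\exp\Big(-\frac{2\Delta}\eps+\frac{2\ip{\nabla F(z)}{\xi_0}}{\sqrt\eps}+2\ip{\nabla F(z)}{\xi_1}-\tr\big(\nabla^2F(z)\sS\big)\Big).
\]
By \eqref{eq:far} and Proposition \ref{prop:well}, $e^{-2U_\eps/\eps}dx=\eps\Lambda_z\,\varpi_\eps\,d\sigma\,d\eta$, where, locally uniformly,
\[
\varpi_\eps\longrightarrow\varpi=\exp\big(-\ip{\sH\sigma}{\sigma}+2\ip b\sigma-2\ip g\eta\big).
\]
Moreover, $\eps^2|\nabla_xh|^2$ is comparable to $|\nabla_\eta h|^2+\eps|\nabla_\sigma h|^2$, with ratio tending to $1$ locally uniformly. Put
\[
I_z=\int e^{-\ip{\sH\sigma}\sigma+2\ip b\sigma}d\sigma=\pi^{(d-n)/2}(\det\sH)^{-1/2}e^{\ip{\sH^{-1}b}b}.
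\]
By Proposition \ref{prop:well}, it suffices to show that
\begin{equation}\label{eq:cap}
Z_\eps/T_\eps\sim\tfrac12\textstyle\sum_z\fc\,I_z\Lambda_z .
\end{equation}

\textbf{Step 2: upper bound.} By Assumption \ref{ass:gate}(b) and (c), on a small enough chart we have
\begin{equation}\label{eq:dom}
\varpi_\eps\le Ce^{-c(|\sigma|^2+|\eta|)}\quad\text{whenever }\mathrm{dist}(\eta,\Gamma)\le1 .
\end{equation}
Take the charts disjoint from each other and from $B_\rho$. Let $\chi_z(x)$ be a fixed cutoff, supported in the chart and equal to $1$ near $z$. Choose $H$ so close to $\Delta$ that $\sum_z\chi_z=1$ on $\overline\Omega\setminus\fD$. Let $\chi_R(\sigma,\eta)$ be a standard cutoff at radius $R$, and put
\[
h_z=\chi_z\cdot\big(\chi_R\,h_0(\eta)+(1-\chi_R)\,h_1(\eta)\big).
\]
With $\chi_\Omega$ as in \eqref{eq:stay}, the function $\chi_\Omega(1-\sum_zh_z)$ is admissible in \eqref{eq:T}. The energy $Z_\eps\cE(\chi_\Omega)$ is exponentially smaller than every $\Lambda_z$.

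By \eqref{eq:dom}, the term in $\nabla\chi_z$ contributes $o(\Lambda_z)$, and dominated convergence gives
\[
\frac{Z_\eps\cE(h_z)}{\Lambda_z}\longrightarrow\frac12\iint\big|\nabla_\eta\big(\chi_Rh_0+(1-\chi_R)h_1\big)\big|^2\varpi\,d\sigma\,d\eta .
\]
Both $h_0$ and $h_1$ are in the weighted space $H^1$, so the right-hand side tends to $\frac12\fc I_z$ as $R\to\infty$. This proves the upper bound in \eqref{eq:cap}.

\textbf{Step 3: lower bound.} Let $u$ be the minimiser in \eqref{eq:T}, and put $h=1-u$. Take disjoint small balls $N_z$ about the gates, and let
\[
\mathcal F_z=\frac\eps2\int_{\cD\cap N_z}|\nabla h|^2e^{-2U_\eps/\eps}dx .
\]
It is enough to show that $\liminf\mathcal F_z/\Lambda_z\ge\frac12\fc I_z$. We may work along a sequence on which this ratio converges to a finite limit.

The rescaled functions $h(\sigma,\eta)$ take values in $[0,1]$, and their $\eta$-gradients are bounded in $L^2_{\rm loc}$. So a subsequence converges weakly in $L^2_{\rm loc}(d\sigma;H^1_{\rm loc}(K))$ to some $h_\infty$, and
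\begin{equation}\label{eq:lsc}
\lim\mathcal F_z/\Lambda_z\ge\frac12\iint|\nabla_\eta h_\infty|^2\varpi .
\end{equation}
Since $u$ is an $H^1$-limit of Lipschitz functions supported in $\fD$, almost every slice $h(\sigma,\cdot)$ equals $1$ q.e.\ on $\Gamma$. This constraint is closed and convex, so it passes to $h_\infty$. It remains to prove that $\iint h_\infty^2\varpi<\infty$. Then almost every slice of $h_\infty$ is admissible for $\fc$, and \eqref{eq:lsc} gives the claim.

By Assumption \ref{ass:gate}(c), if $N_z$ is small there is a vector $e$ such that $z+e\in N_z$ is interior to $\cD$ and $\ip{\nabla U}{e}\le-2c$ on $N_z$. For $x\in\cD$ close to $z$, the segment $[x,x+e]$ lies in $\cD\cap N_z$, and
\[
e^{-2U_\eps(x)/\eps}\le e^{-2ct/\eps}\,e^{-2U_\eps(x+te)/\eps},\qquad0\le t\le1 .
\]
Minkowski's inequality therefore gives, for a smaller ball $N'$ about $z$,
\begin{equation}\label{eq:transl}
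\int_{\cD\cap N'}|h(x)-h(x+e)|^2e^{-2U_\eps(x)/\eps}dx\le C\eps\,\mathcal F_z\le C\eps\Lambda_z .
\end{equation}

There are points $x\in\Omega_\Delta$ arbitrarily close to $z$, and $U$ decreases along $[x,x+e]$. So a ball about $z+e$ lies in $\Omega_\Delta$. The interior of $\Omega_\Delta$ is connected. Choose a smooth connected domain $O$, with closure in that interior, which contains $z+e$ and meets $B_\rho$. Since $h=0$ on $\cD\cap B_\rho$, Poincar\'e's inequality gives
\[
\int_Oh^2dx\le C\eps^{-1}e^{2\sup_OU_\eps/\eps}\,Z_\eps/T_\eps .
\]
This is negligible, because $\sup_OU<\Delta$ and $\frac\eps2\log T_\eps\to\Delta$.

Hence the rescaled functions $h(\cdot+e)$ tend to $0$ in $L^2_{\rm loc}(d\sigma\,d\eta)$. By \eqref{eq:transl}, the integral of $h_\infty^2\varpi$ over any compact set is bounded by a constant that does not depend on the set. This completes the proof.
\end{proof}

\subsection{Examples}

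If $a$ and all the gates are interior to $\cD$, then $j=0$, $\xi_0=0$, and no constant in Theorem \ref{thm:EK} involves the wall. So in the setting of \cite{ADRST} the reflection does not even change the prefactor. The following examples behave differently.

\begin{example}
Let $\cD=[0,\infty)$, $\fD=[0,z)$, $V=\alpha x^2/2$ and $F=\theta x^2/2$, with $\alpha,\theta>0$. Then $j=0$, $n=1$ and $\xi_1=0$. The number $\xi_0>0$ is the mean of the density proportional to $e^{-(\alpha+\theta)u^2+2\theta\xi_0u}$ on $[0,\infty)$. Integration by parts gives $\cZ=1/(2\alpha\xi_0)$. Hence
\[
\bE\tau\sim\frac{\sqrt\eps}{2\alpha(\alpha+\theta)z\,\xi_0}\exp\Big(\frac{(\alpha+\theta)z^2}\eps-\frac{2\theta z\,\xi_0}{\sqrt\eps}\Big).
\]
If either the wall or the interaction is removed, the term in $1/\sqrt\eps$ disappears.
\end{example}

\begin{example}
Let $\cD=\bR\times[0,\infty)$, $V=|x|^2/2+x_2$ and $F=\theta|x|^2/2$, with $\theta\ge0$, and start from $0$. Put $p=\arctan(1+\theta)$. Let $\fD$ be the relatively open sector with vertex $(1,0)$ and opening $\omega\in(p,\pi]$ that has $(-\infty,1)\times\{0\}$ as a side. Then $j=1$, $n=2$, $\xi_0=0$ and $\xi_1=(0,\frac12)$. Hence
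\[
\bE\tau\sim\frac1{\fc(p,\omega-p)}\sqrt{\frac{\pi\eps}{1+\theta}}\;e^{(1+\theta)/\eps}.
\]
For $\omega=\pi/2$ we have $\fc=1+\theta$. This agrees with the classical asymptotics for the first coordinate, which is an Ornstein--Uhlenbeck process.
\end{example}

\appendix
\section{The capacity of a wedge}

We prove Proposition \ref{prop:wedge}. The functional equations below are of the kind solved by Malyuzhinets \cite{Mal} for diffraction by a wedge. They are also close to the kernel method for reflected Brownian motion \cite{FR}.

In dimension two $\fc$ is invariant under dilations, so we take $|g|=1$. Then $\fc$ is the minimal weighted energy on the sector $S=K\setminus\Gamma$, among functions with trace $1$ on the absorbing side.

\medskip\noindent\textbf{Step 1: reduction.} In coordinates where $g=(1,0)$, we have $S=\{y_2>y_1^+\cot q+y_1^-\cot p\}$. A piecewise linear shear maps $S$ onto the upper half-plane, preserving $y_1$ and area. So $\fc$ is the minimum, over a fixed closed affine subspace, of a quadratic form that is polynomial in $(\cot p,\cot q)$. The form is coercive by \eqref{eq:hardy}. Therefore $\fc$ is real-analytic in $(p,q)\in(0,\pi)^2$. The right-hand side of \eqref{eq:wedge} is real-analytic as well. We may thus assume that $p$ and $q$ are close to $\pi/4$.

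\medskip\noindent\textbf{Step 2: functional equations.} Put $\omega=p+q$, $\beta=\pi/2-p$ and $e_\alpha=(\cos\alpha,\sin\alpha)$. Place the wall along $e_0$ and the absorbing side along $e_\omega$, so that $g=(-\cos\beta,\sin\beta)$. Let $h$ be the minimiser. By the Euler--Lagrange equation,
\[
\mathcal B(\varphi)=\int_S\nabla h\cdot\nabla\varphi\;e^{-2\ip gy}dy
\]
depends only on the trace of $\varphi$ on the absorbing side. It equals $\fc$ when this trace is $1$. Define
\[
\Sigma(\alpha)=\mathcal B\big(e^{\ip gy-|y|\cos(\omega-\alpha)}\big),\qquad|\re\alpha-\omega|<\pi/2 .
\]
With $\zeta=\cos(\omega-\alpha)$, the squared norm of the test function is at most $C(1+|\zeta|^2)/(\re\zeta)^2$. So $\Sigma$ is holomorphic, and bounded on closed substrips. Since $\ip g{e_\omega}=-\cos(\omega+\beta)$, we also have
\[
\Sigma(2\omega-\alpha)=\Sigma(\alpha),\qquad\Sigma(\pi-\beta)=\fc .
\]
For real $\alpha$ with $|\alpha|<\pi/2$ and $|\alpha-\omega|<\pi/2$, the function $\varphi=e^{\ip{g-e_\alpha}y}$ lies in the weighted space and has the same trace. It satisfies $\mathrm{div}(e^{-2\ip gy}\nabla\varphi)=0$. Green's formula gives
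\begin{equation}\label{eq:green}
\Sigma(\alpha)=(\sin\alpha-\sin\beta)\int_0^\infty h(te_0)\,e^{-t(\cos\alpha-\cos\beta)}dt+\cot\frac{\alpha+\beta}2 .
\end{equation}
The first term comes from the wall. The second comes from the absorbing side, where $h=1$.

By the trace theorem, $h(te_0)e^{t\cos\beta}$ is square integrable. So \eqref{eq:green} continues $\Sigma$ holomorphically to $-\beta<\re\alpha<\omega+\pi/2$, with $\Sigma(\beta)=\cot\beta$. Since $0\le h\le1$, it also shows that $\Sigma$ is bounded on $0\le\re\alpha\le\pi/4$. Hence $\Sigma$ is bounded on $0\le\re\alpha\le\omega$.

We have $\cot\frac{\alpha+\beta}2=\frac{\sin\alpha-\sin\beta}{\cos\beta-\cos\alpha}$. So $\Sigma(\alpha)/(\sin\alpha-\sin\beta)$ is even, that is,
\begin{equation}\label{eq:refl}
\Sigma(-\alpha)=\frac{\sin\beta+\sin\alpha}{\sin\beta-\sin\alpha}\,\Sigma(\alpha),\qquad|\re\alpha|<\beta .
\end{equation}

\medskip\noindent\textbf{Step 3: solution.} For $|\re\alpha-\omega|<\omega+\beta$, put
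\[
M(\alpha)=\exp\int_0^\infty\kappa(t)\big(\cosh((\alpha-\omega)t)-1\big)dt,\qquad\kappa(t)=\frac{\cosh(pt)}{t\cosh(\pi t/2)\sinh(\omega t)} .
\]
Clearly $M(2\omega-\alpha)=M(\alpha)$. We use the classical integral
\begin{equation}\label{eq:tan}
\int_0^\infty\frac{\sinh(xt)}{t\cosh(\pi t/2)}\,dt=\log\tan\Big(\frac\pi4+\frac x2\Big),\qquad|x|<\frac\pi2 .
\end{equation}
For real $\alpha$ with $|\alpha|<\beta$, it gives
\[
\log\frac{M(-\alpha)}{M(\alpha)}=\int_0^\infty\frac{\sinh((p+\alpha)t)-\sinh((p-\alpha)t)}{t\cosh(\pi t/2)}\,dt=\log\frac{\sin\beta+\sin\alpha}{\sin\beta-\sin\alpha}.
\]
So $M$ also satisfies \eqref{eq:refl}. Since $\kappa(t)-1/(\omega t^2)$ is integrable, $\log|M(\alpha)|=-\pi|\im\alpha|/(2\omega)+O(1)$ on $0\le\re\alpha\le\omega$.

Thus $\Sigma/M$ is symmetric about $0$ and about $\omega$. It extends to an entire $2\omega$-periodic function that is $O(e^{\pi|\im\alpha|/2\omega})$. All its non-constant Fourier coefficients vanish, so it is constant. Hence $\fc=\cot\beta\cdot M(\pi-\beta)/M(\beta)$.

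Since $\cot\beta=\tan p$, \eqref{eq:tan} gives
\[
\log\fc=\int_0^\infty\frac{\sinh((2p-\frac\pi2)t)\sinh(\omega t)+\sinh(2pt)\sinh((\frac\pi2-\omega)t)}{t\cosh(\pi t/2)\sinh(\omega t)}\,dt .
\]
The numerator equals $\sinh(\pi t/2)\sinh((p-q)t)$. This proves \eqref{eq:wedge}.\qed

\end{document}
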